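# Orbits of real forms in complex flag manifolds: a two-step structure theorem and the cohomology of every orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altomani, Medori and Nacinovich described each orbit of a real form in a complex flag manifold as a tower of fibrations over a real flag manifold, and deduced its fundamental group. We show that this tower, whose height is unbounded, always collapses to two steps over the same base. We then determine the real cohomology ring and all Betti numbers of every orbit, and classify the real forms that have non-formal orbits. Finally, we prove that no orbit has odd torsion in its integral cohomology.

## 1. Introduction

Let $G$ be a complex semisimple group and $G_0$ a connected real form. Let $M=G_0\cdot o$ be an orbit in a flag manifold $G/Q$, with isotropy group $I_0=G_0\cap Q$. The centre acts trivially, so we take $G$ simply connected. A bar denotes conjugation over $G_0$. Open orbits are called *flag domains*.

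### Previous results

Wolf [Wo] proved that flag domains are simply connected, and fibred general orbits by their arc components. The structure theorem [AMN, Theorem 7.2] gives an equivariant fibration of $M$ over a canonical real flag manifold $M_{\mathfrak e}$, the *real core*. Its fibres are towers built from complex Euclidean spaces and flag domains. This yields $\pi_1(M)$, $H_1(M;\mathbb Q)$ and information on the Euler characteristic [AMN, §§9–10]. I know of no determination of the higher cohomology of general orbits.

Even for real flag manifolds, which are the totally real orbits, the known answers are partial.

- Chain complexes computing their homology are given in [Ko, CS].
- For $SL_n(\mathbb R)$, He [He] found the cohomology with $2$ inverted. Hudson, Matszangosz and Wendt [HMW] proved that in this case all torsion has order two.
- Lambert and Rabelo [LR] obtained the homology by computer for split forms of types $B,C,D$ and rank at most $7$, and of types $F_4,E_6,E_7$.

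### New results

**Theorem A.** *Let $P=\bar P$ be a parabolic subgroup with*
$$\mathfrak q\cap\bar{\mathfrak q}\subset\mathfrak p\subset\mathfrak q+\bar{\mathfrak q},\tag{1}$$
*and put $P_0=P\cap G_0$. Each fibre of $M\to G_0/P_0$ is a complex submanifold of $G/Q$. It is a holomorphic bundle with fibre $\mathbb C^\nu$ over a finite disjoint union of flag domains in a single flag manifold.*

*The real core satisfies (1). So does every real flag manifold onto which $M$ maps equivariantly with fibres that are complex submanifolds of $G/Q$.*

Theorem A has an elementary proof. The main work lies in Theorems B and C. Orbits split into products along the simple ideals of $\mathfrak g_0$, so for these theorems we assume $\mathfrak g_0$ simple.

Choose a Cartan decomposition $\mathfrak g_0=\mathfrak k\oplus\mathfrak s$ adapted to $\mathfrak q$ as in [AMN, §3], with maximal compact subgroup $K$. Then $\mathfrak q$ is the sum of the nonnegative eigenspaces of $\operatorname{ad}(\xi+i\eta)$, for commuting $\xi\in\mathfrak s$ and $\eta\in\mathfrak k$. The group $Z=Z_G(\xi,\eta)$ is a Levi factor of $Q\cap\bar Q$, and $H=Z_K(\xi,\eta)$ is maximal compact in $I_0$. Hence there are homotopy equivalences
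$$M\simeq K/H,\qquad \widehat M:=G_0/I_0^0\simeq K/H^0 .$$

Let $T$ be a maximal torus of $H$. The centralizer of $\mathfrak t$ in $\operatorname{Lie}Z(\mathbb R)$ is a Cartan subalgebra $\mathfrak t\oplus\mathfrak a$ of $\mathfrak g_0$, maximally compact in $\operatorname{Lie}I_0$. We call its conjugacy class the *type* of $M$. Put
$$m=\dim T,\qquad r=\operatorname{rank}K-m,\qquad W=N_H(T)/Z_H(T).$$
Thus $W$ is the image in $GL(\mathfrak t)$ of the real Weyl group of $Z(\mathbb R)$. In a maximal torus $\mathfrak t_K$ of $\mathfrak k$, the space $\mathfrak t$ is the common kernel of strongly orthogonal noncompact imaginary roots $\beta_1,\dots,\beta_r$ [Kn, Ch. VI; Su].

The following types are called **special**, and all others **ordinary**.

- $\mathfrak{so}(p,q)$ with $p\ge q$, $p$ even and $1\le r<q/2$, where the connected Cartan subgroup of $SO(p,q)$ is a compact torus times $r$ factors $\mathbb C^*$ acting on orthogonal copies of $\mathbb R^{2,2}$.
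- $r=1$ with $\beta_1$ long, in $\mathfrak f_{4(4)},\ \mathfrak e_{6(2)},\ \mathfrak e_{7(-5)},\ \mathfrak e_{8(-24)}$.
- $r=1$ or $2$, in $\mathfrak e_{7(7)}$ and $\mathfrak e_{8(8)}$.

Let $f_i\in S=\mathbb R[\mathfrak t]$ be the restrictions of the basic invariants of $K$. Let $J$ be the ideal they generate, and put $A=S/J$, a finite-dimensional algebra. Polynomials of degree $j$ have cohomological degree $2j$.

Let $D$ be the multiset of degrees of a minimal generating subset of the $f_i$, and let $E$ consist of the remaining degrees of $K$. Section 4 lists $D$ for every type. Write $\Lambda_E$ for the exterior algebra on classes of degrees $2d-1$, $d\in E$.

**Theorem B.**

1. *If $M$ has ordinary type, then $|D|=m$, both $M$ and $\widehat M$ are formal, and*
$$H^*(M;\mathbb R)\cong A^W\otimes\Lambda_E\quad\text{as rings.}$$
2. *If $M$ has special type, then $|D|=m+1$, the finite cover $\widehat M$ is not formal, and*
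$$H^*(M;\mathbb R)\cong (A\oplus A^\vee)^W\otimes\Lambda_E\quad\text{as rings.}$$
*Here the $A$-module $A^\vee=\operatorname{Hom}(A,\mathbb R)\otimes\det_{\mathfrak t}$ is an ideal of square zero. The dual of $A_j$ has cohomological degree $N-2j$, where $N=2(\sum_{d\in D}d-m)-1$.*
3. *All orbits of $G_0$ in all flag manifolds of $G$ are formal if and only if $\mathfrak g_0$ has no special type.*

Formality refers to the de Rham algebra. Put $\chi_w(v)=\sum_j\operatorname{tr}(w|A_j)v^j$. The Poincaré polynomial of $M$ is then
$$\prod_{d\in E}(1+t^{2d-1})\cdot\frac1{|W|}\sum_{w\in W}\Big(\chi_w(t^2)+\delta\det(w)\,t^N\chi_w(t^{-2})\Big),\tag{2}$$
where $\delta=0$ for ordinary types and $\delta=1$ for special types. For ordinary types,
$$\chi_w(v)=\frac{\prod_{d\in D}(1-v^d)}{\det(1-vw)}.$$
For special types, $\chi_w$ is given in §4.5.

**Theorem C.** *The integral cohomology groups of $M$ and $\widehat M$ have no odd torsion. Hence $H^*(M;\mathbb Z[\frac12])$ is free, with ranks given by (2).*

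In particular, these theorems cover all real flag manifolds of all real semisimple groups. We do not determine the $2$-primary torsion.

The proof of Theorem B starts from H. Cartan's model of a homogeneous space. Some individual spaces of special type are known examples of non-formality; see [GHV, Am].

## 2. Proof of Theorem A

Fix a Cartan subalgebra $\mathfrak c_0$ of $\mathfrak g_0$ contained in $\mathfrak q$. Let $P=LU$ be the corresponding Levi decomposition, and let $L_0,U_0$ be the groups of real points. Since $Q\cap\bar Q$ is connected, (1) gives $I_0\subset P_0$.

By (1), each root space of $\mathfrak u$ lies in $\mathfrak q$ or in $\bar{\mathfrak q}$. Writing $\bar Y=(Y+\bar Y)-Y$, we obtain
$$\mathfrak u=\mathfrak u_0+(\mathfrak u\cap\mathfrak q),\qquad\text{and likewise}\qquad \mathfrak l=\mathfrak l_0+(\mathfrak l\cap\mathfrak q).\tag{3}$$
So $U_0(U\cap Q)$ is open in $U$. Since $\bar{\mathfrak u}=\mathfrak u$, some $\zeta\in\mathfrak c_0$ has only positive eigenvalues on $\mathfrak u$. Conjugation by $\exp(t\zeta)$ preserves $U_0(U\cap Q)$, and contracts $U$ to the identity as $t\to-\infty$. Therefore $U_0(U\cap Q)=U$.

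We have $P\cap Q=(L\cap Q)(U\cap Q)$, and $L\cap Q$ is parabolic in $L$ [BT, §4]. Thus
$$\rho:\ P\cdot o=P/(P\cap Q)\longrightarrow L/(L\cap Q)$$
is a holomorphic bundle with fibre $U/(U\cap Q)\cong\mathbb C^\nu$. The fibre of $M\to G_0/P_0$ through $o$ is
$$L_0U_0\cdot o=L_0U\cdot o=\rho^{-1}\big(L_0\cdot\rho(o)\big).$$
By (3), $L_0\cdot\rho(o)$ is open, so it is a finite disjoint union of flag domains. This proves the first assertion.

The real core is constructed in [AMN, §7] by alternating two operations. One replaces $\mathfrak q$ by the largest subalgebra between $\mathfrak q$ and $\mathfrak q+\bar{\mathfrak q}$. The other replaces $\mathfrak q$ by the sum of its nilradical and $\mathfrak q\cap\bar{\mathfrak q}$. Neither operation decreases $\mathfrak q\cap\bar{\mathfrak q}$ or increases $\mathfrak q+\bar{\mathfrak q}$. So the final algebra $\mathfrak e=\bar{\mathfrak e}$ satisfies (1).

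Finally, suppose that $I_0\subset P_0$ and that $P_0\cdot o$ is complex. The first condition gives $\mathfrak q\cap\bar{\mathfrak q}\subset\mathfrak p$. By the second, for $Y\in\mathfrak p_0$ we can write $iY=Y'+V$ with $Y'\in\mathfrak p_0$ and $V\in\mathfrak q$. Then $2iY=V-\bar V\in\mathfrak q+\bar{\mathfrak q}$. ∎

**Remark.** The tower of [AMN] has unbounded height. Let $G_0=SL_{2h+1}(\mathbb C)$ act on pairs of complete flags in relative position $s_1s_2\cdots s_{2h}$. The first operation above forgets the subspaces indexed by the left and right descents. The second restores complete flags, with the first and last letters of the word deleted. So the tower has $h$ nontrivial stages.

## 3. The model and the proof of Theorem B

Say that $K$ is *classical* unless $\mathfrak g_0$ is compact, complex, $\mathfrak e_{6(-26)}$, $\mathfrak e_{7(-25)}$ or $\mathfrak e_{8(-24)}$. A classical $K$ differs from the matrix group named in §4 only by isogenies of $2$-power degree. So, for a field $k$ of characteristic $\ne2$, the ring $H^*(BK;k)$ is polynomial on the usual Chern, Pontryagin and Euler classes.

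Since $\langle\beta_i,\beta_j^\vee\rangle=2\delta_{ij}$, we also have
$$S_k:=H^*(BT;k)=H^*(BT_K;k)/(\beta_1,\dots,\beta_r).$$
Define $J_k$ and $A_k$ as before.

**Proposition 1.** *Let $k=\mathbb R$ or, if $K$ is classical, any field of characteristic $\neq2$. The minimal number of generators of $J_k$ is $m$ for ordinary types and $m+1$ for special types. The dimension of $A_k$ does not depend on $k$.*

We prove this in §4. First we deduce Theorem B.

Let $\mathcal K=S\otimes\Lambda(y_i)$, with $dy_i=f_i$, be the Koszul complex. Cartan's theorem [GHV, On] gives a quasi-isomorphism of differential algebras from $\mathbb R[\mathfrak h]^{H^0}\otimes\Lambda(y_i)$ to the forms on $K/H^0$. When constructed from an $H$-invariant complement of $\mathfrak h$ in $\mathfrak k$, it is $H/H^0$-equivariant. This group fixes the $y_i$, because $K$ is connected. Taking invariants and using $\mathbb R[\mathfrak h]^H=S^W$, we see that $\mathcal K^W$ is a model of $M$.

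Number the $f_i$ so that $f_1,\dots,f_\mu$ generate $J$ minimally. For $j>\mu$ write $f_j=\sum_{i\le\mu}a_{ji}f_i$, where by averaging we may take $a_{ji}\in S^W$. Replacing $y_j$ by $y_j-\sum a_{ji}y_i$ gives an equivariant isomorphism
$$\mathcal K\cong\mathcal K'\otimes(\Lambda_E,0),$$
where $\mathcal K'$ is the Koszul complex of $f_1,\dots,f_\mu$.

If $\mu=m$, these elements form a regular sequence. Then $\mathcal K'\to A$ is an equivariant quasi-isomorphism of algebras, which proves B(1).

If $\mu=m+1$, then $H_0(\mathcal K')=A$ and $H_i(\mathcal K')=0$ for $i>1$. Koszul duality and graded local duality [BH, §§1.6, 3.6] give
$$H_1(\mathcal K')\cong\operatorname{Ext}^m_S(A,S)\big(-\textstyle\sum_D d\big)\cong A^\vee .$$
The determinant twist comes from the canonical module $S\otimes\Lambda^m\mathfrak t^*$. The dual of $A_j$ has internal degree $\sum_Dd-m-j$, hence cohomological degree $N-2j$. Products of classes in $H_1$ lie in $H_2=0$. This gives the ring in B(2).

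The space $K/H^0$ is formal if and only if the ideal generated by the $f_i$ in $\mathbb R[\mathfrak h]^{H^0}$ can be generated by $m$ elements [GHV; On, §12]. The ring $S$ is free over this subring, so the minimal number of generators is again $\mu$. This completes B(2).

Every Cartan subalgebra lies in a Borel subalgebra, so every type occurs with $Q$ Borel. In that case $W=1$, and $M$ has the same model as $\widehat M$. This proves B(3). ∎

Without the group action, the Koszul calculation works over $k$. In both cases it gives
$$\dim_k H(\mathcal K_k)=2^r\dim_kA_k.\tag{4}$$

## 4. Proof of Proposition 1

We use the classification of Cartan subalgebras [Su]. If $r=0$, the $f_i$ form a regular sequence and $E=\emptyset$. This covers the compact and complex forms, $\mathfrak{su}^*(2n)$ (where $K=Sp(n)$), and $\mathfrak e_{6(-26)}$. If $m=0$, then $D=\emptyset$. We assume from now on that $r,m>0$.

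Whenever $m$ generators suffice, they form a regular sequence and $\dim A_k=\prod_Dd$. So in ordinary types it is enough to find $m$ generators whose degrees do not depend on $k$.

We describe $\mathfrak t$ by listing the restrictions of the standard coordinates of $\mathfrak t_K$. An exponent on a list means repetition. For a list $x$, put
$$c(x)=\prod(1+x_i)=\sum c_j,\qquad \wp(x)=\prod(1-x_i^2),\qquad e_x=\prod x_i .$$
An equation stands for the ideal generated by its homogeneous components. Unitary groups impose $c=1$. Orthogonal and symplectic groups impose $\wp=1$, and $SO(2n)$ also imposes $e=0$.

We use three observations.

- Multiplying an equation by a series with constant term $1$ does not change its ideal.
- If $g$ has constant term $1$, then $g^2=1$ is equivalent to $g=1$. So a doubled list $(x)^2$ imposes just $c(x)=1$, respectively $\wp(x)=1$.
- The letters $u,u'$ always denote lists of four coordinates with sum zero. We have $\wp(u)=(1+c_2+c_4)^2-c_3^2$. So $\wp(u)=1$ gives the ideal $(c_2,c_4,c_3^2)$, with degrees $2,4,6$.

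### 4.1. Classical real forms

The lists $x,y,z$ have lengths $a,b,h$, and $p\ge q$.

**$\mathfrak{sl}_n(\mathbb R)$.** Here $K\sim SO(n)$ and $\mathfrak t=(x,0,\dots,0)$. So $D=\{2,4,\dots,2a\}$.

**$\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$.** Here $K=S(U(p)\times U(q))$ or $Sp(p)\times Sp(q)$, and $\mathfrak t=(x,z;\,y,z)$. In the unitary case the equations are equivalent to
$$c(y)c(z)=1,\qquad c(x)=c(y).$$
These are $q+a$ equations in $q+a$ variables, and their linear part contains the trace condition. So the type is ordinary, and $D$ omits exactly $E=\{a+1,\dots,p\}$. In the symplectic case, replace $c$ by $\wp$ and double the degrees.

**$\mathfrak{sp}_{2n}(\mathbb R)$ and $\mathfrak{so}^*(2n)$.** Here $K\sim U(n)$ and $\mathfrak t=(x,z,-z,0,\dots,0)$, with no zeros for $\mathfrak{so}^*(2n)$. The equation is $c(x)\wp(z)=1$. Its odd part is equivalent to the vanishing of the odd $c_j(x)$. So $D$ consists of the odd numbers up to $a$ and the even numbers up to $a+2h$. There are $a+h=m$ of these.

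**$\mathfrak{so}(p,q)$.** Here $K\sim SO(p)\times SO(q)$. A Cartan subalgebra splits $\mathbb R^{p,q}$ into $a$ positive planes, $b$ negative planes, $h$ copies of $\mathbb R^{2,2}$, some hyperbolic planes and at most one line. Thus $a\ge b$ and $\mathfrak t=(x,z,0,\dots;\,y,z,0,\dots)$. The Pontryagin equations are equivalent to
$$\wp(y)\wp(z)=1,\qquad \wp(x)=\wp(y).\tag{5}$$
They give $m$ generators, of degrees $2,4,\dots,2(b+h)$ and $2,4,\dots,2a$.

If $q=2(b+h)$, the Euler class $e_ye_z$, of degree $b+h$, replaces its square among these generators.

If $p=2(a+h)$, there is one more generator $e_xe_z$, of degree $a+h$, and $r=h$. If $q=2h$, this generator is redundant, since $e_z\in J$. Otherwise the type is special.

### 4.2. The split forms $\mathfrak e_{6(6)},\mathfrak e_{7(7)},\mathfrak e_{8(8)}$

Here $K\sim Sp(4)$, $SU(8)$, $SO(16)$, and the noncompact imaginary roots are proportional to vectors of signs. Continuing the Cayley transforms to a split Cartan subalgebra extends the $\beta_i$ to the rows of a Hadamard matrix of order $4$, $8$, $8$. For $SU(8)$ we adjoin the constant row.

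Hadamard matrices of these orders are equivalent to the character tables of $\mathbb F_2^2$ and $\mathbb F_2^3$. Hence $\mathfrak t$ is spanned by a set of $m$ characters. For $\mathfrak e_6$ and $\mathfrak e_8$ we may change signs of coordinates, so this set matters only up to affine equivalence. For $\mathfrak e_7$ it is a subset of the Fano plane, up to collineation.

**$\mathfrak e_{6(6)}$.** The lists are $(x)^4$, $(x_1,x_2)^2$ and $(u)$. So $D=\{2,4,\dots,2m\}$.

**$\mathfrak e_{7(7)}$.** The types with $m\le4$ are as follows.

| Subset | $\mathfrak t$ | $D$ |
|---|---|---|
| one point | $(\pm x)^4$ | $2$ |
| two points | $(\pm x_1,\pm x_2)^2$ | $2,4$ |
| line | $(u)^2$ | $2,3,4$ |
| triangle | $(\pm u)$ | $2,4,6$ |
| complement of a line | $(\pm x_1,\dots,\pm x_4)$ | $2,4,6,8$ |
| line and point | $(u_i\pm y)$ | $2,3,4,6$ |

Only the last row needs a calculation. Its equation is $\Phi(\tau+y)\Phi(\tau-y)=\tau^8$, where $\Phi(\tau)=\prod(\tau+u_i)$. Degrees $2$ and $3$ give $c_2=2y^2$ and $c_3=0$. For $\Phi=\tau^4+2y^2\tau^2+\kappa-3y^4$, one has
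$$\Phi(\tau+y)\Phi(\tau-y)=\tau^8+2\kappa\tau^4+(16y^2\kappa-64y^6)\tau^2+\kappa^2.\tag{6}$$
So the remaining equations are equivalent to $\kappa=y^6=0$.

**$\mathfrak e_{8(8)}$.** A subset of an affine plane gives a doubled list, and $D=\{2,4,\dots,2m\}$.

For $m=5$ the list is $(x_i\pm y)_{i\le4}$. With $\Psi(\tau)=\prod(\tau^2-x_i^2)$, the equations are
$$\Psi(\tau+y)\Psi(\tau-y)=\tau^{16},\qquad \Psi(y)=0.$$
The components of degrees $2,4,6,8$ of the first equation successively determine the coefficients of $\Psi$:
$$\Psi=\tau^8+4y^2\tau^6-2y^4\tau^4+52y^6\tau^2-1079y^8 .$$
Then $\Psi(y)=-2^{10}y^8$, so all higher equations are redundant. Thus $D=\{2,4,6,8,8\}$.

For four affinely independent characters the list is $(u_i\pm y)$. Now $\Psi=(\tau^4+c_2\tau^2+c_4)^2-c_3^2\tau^2$. The same equations in degrees $2,4,6$ give
$$c_2=2y^2,\qquad c_4=-3y^4,\qquad c_3^2=-64y^6.$$
Then $\Psi(y)=2^6y^8$, so $D=\{2,4,6,8\}$.

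The remaining types of $\mathfrak e_{7(7)}$ and $\mathfrak e_{8(8)}$ are special.

### 4.3. The forms $\mathfrak g_{2(2)},\mathfrak f_{4(-20)},\mathfrak e_{6(-14)},\mathfrak e_{7(-25)}$

For $\mathfrak g_{2(2)}$ we have $K\sim SU(2)^2$ and $\mathfrak t=(x;x)$ or $(x;3x)$. So $D=\{2\}$.

For $\mathfrak f_{4(-20)}$ we have $K\sim SO(9)$ and $\mathfrak t=(u)$. So $D=\{2,4,6\}$.

For $\mathfrak e_{6(-14)}$ we have $K\sim U(1)\times SO(10)$. Work modulo the linear invariant. For $r=1$ the list has five coordinates with sum zero, and the ideal is $(c_2,c_4,c_5,c_3^2)$. For $r=2$ the list is $(u,0)$. So $D=\{1,2,4,5,6\}$ and $\{1,2,4,6\}$ respectively.

**Lemma 2.** *Let $\mathfrak t_4\subset\mathfrak t_5$ be the spans of the root subsystems $D_4\subset D_5$ of $E_6\subset E_7$. Over $\mathbb R$, the ideal generated by the basic invariants of $E_6$ or $E_7$ on $\mathfrak t_4$ has minimal generators of degrees $2,6,8,12$. On $\mathfrak t_5$ it has exactly one further generator, of degree $5$ for $E_6$ and of degree $10$ for $E_7$.*

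*Proof.* The space $\mathfrak t_4$ is a Cartan subalgebra of $\mathfrak f_4\subset\mathfrak e_6$, so the restrictions to it are $W(F_4)$-invariant. The nonzero weights of the $27$- and $56$-dimensional representations on $\mathfrak t_4$ are the short roots of $F_4$. Their power sums of degrees $2,6,8,12$ generate all $W(F_4)$-invariants [Me]. This proves the first claim.

Index the invariants by their degrees, which are $2,5,6,8,9,12$ or $2,6,8,10,12,14,18$. On $\mathfrak t_5$ they lie in $\mathbb R[b_2,b_4,b_6,b_8,b]$. Here the $b_j$ are the components of $\wp$, and $b$ is the Euler class for $E_6$ and its square for $E_7$.

The only common complex zero of the invariants is the origin. Restricting to the $b$-axis and the $b_8$-axis shows that $f_{\deg b}$ contains $b$, and $f_8$ contains $b_8$, with nonzero coefficients. By the first claim, $f_2$ contains $b_2$ and $f_6$ contains $b_6$. The quotient by these four invariants is therefore $\mathbb R[b_4]$. In it $f_{12}\neq0$, again by the first claim. The remaining invariants vanish there, since their degrees are not divisible by $4$. ∎

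For $\mathfrak e_{7(-25)}$ we have $\mathfrak k=\mathbb R\oplus\mathfrak e_6$ and $\beta_i=y-\lambda_i$. Here $y$ is the linear invariant, and $\lambda_1,\lambda_2,\lambda_3$ are weights of the $27$-dimensional representation with sum zero. For $r=1,2,3$, the space $\mathfrak t\cap\ker y$ is $\mathfrak t_5,\mathfrak t_4,\mathfrak t_4$. The form $y$ vanishes on $\mathfrak t$ only for $r=3$. So
$$D=\{1,2,5,6,8,12\},\quad\{1,2,6,8,12\},\quad\{2,6,8,12\}.$$

### 4.4. The quaternionic forms

For $\mathfrak f_{4(4)},\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$ we have $K\sim SU(2)\times K_1$, with $K_1=Sp(3),SU(6),SO(12),E_7$.

A subalgebra $\mathfrak{so}(4,4)$ supplies orthogonal compact roots: the root $\gamma_0=2y$ of $SU(2)$, and roots $\gamma_1,\gamma_2,\gamma_3$ of $K_1$. For $Sp(3)$, take $\gamma_i=2x_i$. For $SU(6)$ and $SO(12)$, take $\gamma_i=x_{2i-1}-x_{2i}$. For $E_7$, take $\gamma_2,\gamma_3=x_5\pm x_6$ in $\gamma_1^\perp=D_6$.

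When all $\beta_i$ are long, they may be taken to be the first $r$ of the roots $\frac12(\gamma_0\pm\gamma_1\pm\gamma_2\pm\gamma_3)$ with signs $(--+)$, $(-+-)$, $(+--)$, $(+++)$. The case $r=1$ is special.

Inside $\mathfrak t_{K_1}$ put
$$\mathfrak t'=\{\gamma_1=\gamma_2=\gamma_3=0\},\qquad \mathfrak t''=\{\gamma_1=0,\ \gamma_2=\gamma_3\}.$$
For $r=4$ we have $\mathfrak t=\mathfrak t'$. For $r=3$ or $2$, the space $\mathfrak t$ is the sum of $\mathfrak t'$, respectively $\mathfrak t''$, and a line with coordinate $y$. The element $s_{\gamma_0}s_{\gamma_1}s_{\gamma_2}s_{\gamma_3}$, respectively $s_{\gamma_0}s_{\gamma_1}$, shows that all $f_i$ are even in $y$. Moreover $y^2\in J$.

Let $D'$ and $D''$ be the generator degrees for $K_1$ on $\mathfrak t'$ and $\mathfrak t''$. For $r=4,3,2$ we therefore get $D=D'$, $D'\sqcup\{2\}$, $D''\sqcup\{2\}$. The values are:

| $K_1$ | $Sp(3)$ | $SU(6)$ | $SO(12)$ | $E_7$ |
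|---|---|---|---|---|
| $D'$ | $\emptyset$ | $2,3$ | $2,4,6$ | $2,6,8,12$ |
| $D''$ | $2$ | $2,3,4$ | $2,4,6,6$ | $2,6,8,10,12$ |

The last column is Lemma 2. In the other columns $\mathfrak t'$ is zero or a doubled list, and $\mathfrak t''$ is as follows.

- For $Sp(3)$, $\mathfrak t''=(0,z,z)$.
- For $SU(6)$, $\mathfrak t''=(-2x,-2x,x\pm z_1,x\pm z_2)$. Shifting all coordinates by $-x$ turns the equation into $\wp(z)=(1-x)^6(1-3x)^{-2}=1+6x^2+16x^3+\cdots$. Its components of degrees $2,3,4$ generate the ideal.
- For $SO(12)$, $\mathfrak t''=(x,x,u)$ up to signs. The equation $\wp(u)=(1-x^2)^{-2}$ gives $c_2=x^2$, $c_4=x^4$ and $c_3^2=-2x^6$. The Euler class becomes $x^6$, so the higher equations are redundant.

The algebra $\mathfrak f_{4(4)}$ has three further types. They are given by the short root $y-x_1$ together with none, one or both of $y+x_1\pm(x_2+x_3)$. The lists are
$$(y;y,x_2,x_3),\qquad (y;y,-y\pm z),\qquad (0;0,z,-z).$$
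They give $D=\{2,2,4\}$, $\{2,2\}$ and $\{2\}$.

### 4.5. The special types

In each case we choose a $W$-stable polynomial subring $B\subset S$ that contains the $f_i$ and over which $S$ is finite free. Put $A_0=B/(f_i)$. Then $A=A_0\otimes_BS$, and the ideal $(f_i)$ needs the same number of generators in $B$ as in $S$.

It therefore suffices to find $m+1$ generators, and to show that $A_0$ is not Gorenstein and has dimension independent of $k$.

Over $\mathbb R$ we have $A\cong A_0\otimes S/B_+S$ as $W$-modules. Each $w\in W$ will act on the generators $b_i$ of $B$ by signs $\epsilon_i(w)$. Hence
$$\chi_w(v)=\frac{\prod_i\big(1-\epsilon_i(w)v^{\deg b_i}\big)}{\det(1-vw)}\ \sum_j\operatorname{tr}\big(w|(A_0)_j\big)v^j.\tag{7}$$
The last factor can be read off from the descriptions below. To identify the action, recall that every $w\in W$ is induced by an element of the Weyl group of $K$ preserving $\mathfrak t$.

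**The orthogonal family.** We found $m+1$ generators in §4.1. The group $W$ acts by signed permutations of $x$, $y$ and $z$ separately. Let $B$ be generated by the components of $\wp(x),\wp(y),\wp(z)$, by $e_x$ and $e_z$, and also by $e_y$ if $q$ is even.

Modulo (5), the components of the three $\wp$'s generate the cohomology ring $C_{b,h}$ of the complex Grassmannian $\mathrm{Gr}(b,b+h)$. Its Hilbert series is the Gaussian binomial $\binom{b+h}{b}_{v^2}$. Its quotients by $e_z^2$ and by $e_y^2$ are $C_{b,h-1}$ and $C_{b-1,h}$.

We have $e_x^2=0$ if $a>b$, which always holds for odd $q$. We have $e_x^2=e_y^2$ if $a=b$. Imposing the Euler equations gives
$$A_0=\begin{cases}C_{b,h}\oplus e_zC_{b,h}\oplus e_xC_{b,h-1},&q\text{ odd},\\[2pt] C_{b,h}\oplus e_zC_{b-1,h}\oplus\langle e_x,e_y,e_xe_y\rangle\otimes C_{b,h-1},&q\text{ even}.\end{cases}$$
For odd $q$, the top classes of the last two summands lie in the socle. For even $q$ we have $b,h\ge1$, and the top classes of $C_{b,h}$ and $e_xe_yC_{b,h-1}$ lie in the socle. So $A_0$ is not Gorenstein.

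**The eight exceptional types.** For $r=1$, let $B$ be the invariants of the stabilizer of $\beta_1$, and define $\epsilon(w)$ by $w\beta_1=\epsilon(w)\beta_1$.

For $r=2$, the vectors $\beta_1\pm\beta_2$ are supported on complementary blocks of four coordinates. Put $\epsilon(w)=-1$ if $w$ swaps the blocks, and $\epsilon(w)=1$ otherwise. Let $B$ be the invariants of all Weyl group elements that preserve $\mathfrak t$ and each block.

In every case $B$ has some invariant generators and three generators $g_j$, of degree $j$, on which $w$ acts by $\epsilon(w)$. In seven of the cases, as we show below, the equations eliminate the invariant generators and leave the following four relations.

| | Type | Degrees of invariant generators | Relations | Basis of $A_0$ |
|---|---|---|---|---|
| 1 | $\mathfrak f_{4(4)}$ | $2$ | $g_1^2,\ g_1g_3,\ g_3^2$ (see below) | $1,g_1,g_3$ |
| 2 | $\mathfrak e_{6(2)}$ | $2,3$ | $g_1^2,\ g_2^2+2g_1g_3,\ g_2g_3,\ g_3^2$ | $1,g_1,g_2,g_3,g_1g_2,g_1g_3$ |
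| 3 | $\mathfrak e_{7(-5)}$ | $2,4,6$ | $g_1^2,\ g_3^2+2g_1g_5,\ g_3g_5,\ g_5^2$ | $1,g_1,g_3,g_5,g_1g_3,g_1g_5$ |
| 4 | $\mathfrak e_{7(7)}$, $r=1$ | $2,3,4$ | $g_2g_3,\ g_3^2+2g_2g_4,\ g_3g_4,\ g_2^4-4g_4^2$ | $1,g_2,\dots,g_2^4,g_3,g_3^2,g_4$ |
| 5 | $\mathfrak e_{7(7)}$, $r=2$ | $2,4$ | $g_1g_2,\ g_1g_4,\ 32g_1^6+g_2g_4,\ g_2^4-4g_4^2$ | $1,g_1,\dots,g_1^6,g_2,\dots,g_2^4,g_4$ |
| 6 | $\mathfrak e_{8(8)}$, $r=1$ | $2,4,6,8$ | $g_3g_5,\ g_5^2+2g_3g_7,\ g_3^4-8g_5g_7,\ g_7^2$ | $1,g_3,\dots,g_3^4,g_5,g_5^2,g_7$ |
| 7 | $\mathfrak e_{8(8)}$, $r=2$ | $2,4,6$ | $g_2g_6,\ g_4^2-g_2^4,\ g_4g_6+2g_2^3g_4,\ g_6^2-4g_2^6$ | $1,g_2,\dots,g_2^6,g_4,g_2g_4,g_2^2g_4,g_2^3g_4,g_6$ |

Row 1 is the one exception to these counts: it has two generators $g_j$ and three relations. In each row, $D$ consists of the degrees of the invariant generators and of the relations, so $|D|=m+1$.

*Rows 1, 3, 6.* Take $g_j=c_j$ for odd $j$, and expand
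$$(1+c_2+c_4+\cdots)^2=1+(c_1+c_3+\cdots)^2.$$
In row 1 there are three coordinates, and $y^2=0$ gives $c_1^2=0$. In row 3 there are six, with $c_1^2=c_6=0$. In row 6 there are eight, with $c_1=c_8=0$. In all three rows $c_2=0$. In row 3, $c_4=c_1c_3$. In row 6, $c_4=0$ and $2c_6=c_3^2$. The other components are the listed relations.

*Rows 2, 4.* The coordinates form two triples, or two lists $u,u'$. Write their total Chern classes as $\Sigma\pm\sum g_j$. The equation is $\Sigma^2=1+(\sum g_j)^2$. In row 2 we also have $g_1^2=y^2=0$, and we find $\Sigma=1+g_1g_2$. In row 4 we find $\Sigma=1+\frac12g_2^2$. The other components are the listed relations.

*Row 5.* The list is $(y\pm x_1,y\pm x_2,-y\pm x_3,-y\pm x_4)$. Put $g_1=y$. The equation is
$$(\Phi+\Delta)(\tau+y)\cdot(\Phi-\Delta)(\tau-y)=\tau^8,$$
where $\Phi$ is an even monic quartic and $\Delta=g_2\tau^2+g_4$.

The part odd in $\tau$ is divisible by $y$ and linear in $\Delta$. Its $\tau^5$ coefficient is $-4yg_2$, and modulo this its $\tau^3$ coefficient is $-8yg_4$. So it generates $(yg_2,yg_4)$.

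Modulo this ideal, the even part reads $\Phi(\tau+y)\Phi(\tau-y)=\tau^8+\Delta(\tau)^2$. Degree $2$ puts $\Phi$ in the form used in (6). That identity then gives $2\kappa=g_2^2$ and the last two relations.

*Row 7.* The list is $(u,u')$. Put
$$g_2=\tfrac12(c_2-c_2'),\qquad g_4=c_4'-c_4,\qquad g_6=\tfrac12(c_3^2-c_3'^2).$$
Degrees $2,4,6$ of $\wp(u)\wp(u')=1$ give
$$c_2+c_2'=0,\qquad c_4+c_4'=g_2^2,\qquad c_3^2+c_3'^2=2g_2g_4.$$
The Euler equation $c_4c_4'=0$ becomes $g_4^2=g_2^4$. What remains of the Pontryagin equation is
$$4g_2^2g_4^2-g_6^2=g_2^3g_4(4+g_2^2)+g_6(2+g_2^2)(g_4-2g_2).$$
Its components of degrees $8,10,12$ give the other three relations. They imply $g_2^4g_4=0$, so the component of degree $14$ is redundant.

*The bases.* In rows 1–3, all cubic monomials in the $g_j$ vanish. In the other rows, multiplying the relations by the variables gives:

- $g_2^2g_4=g_2^5=0$ in rows 4 and 5, and also $g_1^7=0$ in row 5;
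- $g_3^2g_7=g_3^5=0$ in row 6;
- $g_2^4g_4=g_2^7=0$ in row 7.

So the listed monomials span. They are independent by a count in each of their degrees: discard the monomials divisible by a monomial relation, then subtract the number of remaining multiples of the other relations. None of the seven Hilbert series is palindromic, so none of these rings is Gorenstein.

*The case $\mathfrak e_{8(-24)}$.* Here $k=\mathbb R$. The ring $B=S^{W(E_6)}$ has generators of degrees $1,2,5,6,8,9,12$. Since $-1$ lies in the Weyl group of $K$, an element $w$ acts on $B_j$ by $\epsilon(w)^j$.

We have $A_0=H^*(E_7/P_7)/(y^2)$, where $y$ is the hyperplane class of the $27$-dimensional Hermitian symmetric space $E_7/P_7$. The Hilbert series of $H^*(E_7/P_7)$ is
$$(1+v^5)(1+v^9)(1-v^{14})/(1-v).$$
By hard Lefschetz, its primitive classes have degrees $0,5,9$. Hence $A_0$ has Hilbert series $(1+v)(1+v^5+v^9)$, which is not palindromic. So $D$ consists of all $m+1$ degrees of $K$.

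This proves Proposition 1. ∎

## 5. Proof of Theorem C

Call a space *good* if its integral cohomology has no odd torsion.

The component group of the real points of a connected algebraic group is a $2$-group [BT, §14]. So $H/H^0=\pi_0(Z(\mathbb R))$ is a $2$-group. By transfer, it suffices to prove that $K/H^0$ is good.

**Step 1. If $H^0$ has no factor of type $F_4$ or $E_n$, and $K/T$ is good, then $K/H^0$ is good.**

The derived group $Z'$ of the Levi subgroup $Z$ is simply connected. Hence $\pi_1(Z'(\mathbb R))$ is a product of copies of $\mathbb Z$ and $\mathbb Z/2$. The maximal compact subgroup $K\cap Z'$ of $Z'(\mathbb R)$ has the same derived group as $H^0$. So $\pi_1(H^0)$ has no odd torsion.

By Borel's determination of torsion primes [Bo], the map $H^*(BT)\to H^*(H^0/T)$ is then surjective over $\mathbb Z[\frac12]$. It factors through $H^*(K/T)$. By Leray–Hirsch, $H^*(K/H^0;\mathbb Z[\frac12])$ is a direct summand of $H^*(K/T;\mathbb Z[\frac12])$.

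**Step 2. Classical $K$.**

Let $k$ be a prime field of odd characteristic. The Eilenberg–Moore spectral sequence of $K/T\to BT\to BK$ has $E_2=H(\mathcal K_k)$. By (4) and Proposition 1,
$$\dim H^*(K/T;k)\le2^r\dim A_k=2^r\dim A=\dim H^*(K/T;\mathbb R).$$
By universal coefficients, $K/T$ is good.

Step 1 now applies. If $\mathfrak g_0$ is classical, so are the simple factors of $Z$ and of $H^0$. If $\mathfrak g_0$ is exceptional, each simple factor of $\mathfrak k$ has a faithful representation of dimension at most $16$, and so does not contain $\mathfrak f_4$.

**Step 3. Compact forms, complex forms and $\mathfrak e_{6(-26)}$.**

Put $K_\xi=Z_K(\xi)^0$, so that $H^0=Z_{K_\xi}(\eta)$. The fibre of $K/H^0\to K/K_\xi$ is a complex flag manifold, and the base is a finite cover of a real flag manifold.

For these forms all restricted root multiplicities are even. So the base and the fibre have only even-dimensional Bruhat cells [DKV], and $H^*(K/H^0;\mathbb Z)$ is free.

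It remains to treat $\mathfrak g_0=\mathfrak e_{7(-25)}$ and $\mathfrak e_{8(-24)}$.

**Step 4. For these two forms, $R=K/K_\xi$ is good for every $\xi\in\mathfrak s$.**

Choose a maximal abelian subspace of $\mathfrak s$ containing $\xi$. The restricted root system is $C_3$ or $F_4$. Long roots have multiplicity $1$ and short roots have multiplicity $8$. The centralizer of this subspace in $\mathfrak k$ is $\mathfrak{so}(8)$, which acts on each short root space by a vector or half-spin representation.

Let $C$ be the circle of a coroot of $\mathfrak{so}(8)$. It acts trivially on the long root spaces. It acts on each short root space as on $\mathbb R^4\oplus\mathbb C^2$, trivially on $\mathbb R^4$ and with weight one on $\mathbb C^2$. The centralizer of $C$ in $\mathfrak g_0$ therefore has the same restricted roots, with multiplicities $1$ and $4$. Its semisimple part $\mathfrak g_0'$ is $\mathfrak{so}^*(12)$ or $\mathfrak e_{7(-5)}$.

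Lift the Bruhat cells to $R$. Let $e$ be a cell lying over the minimal coset representative $w$. Suppose a reduced word for $w$ has $\lambda$ long and $\sigma$ short letters. Then, $C$-equivariantly,
$$e\cong\mathbb R^{\lambda+4\sigma}\oplus\mathbb C^{2\sigma}.$$
The fixed sets $e^C$ are the lifted Bruhat cells of the real flag manifold of $\mathfrak g_0'$ defined by $\xi$. Each component of $R^C$ is thus a quotient of the corresponding space $K'/K'_\xi$ by a $2$-group. By Step 2, $R^C$ is good.

We claim that the cellular cochain complexes of $R$ and $R^C$ are isomorphic once the gradings are forgotten. Orient each $e^C$, and orient $e$ using the complex structure on $\mathbb C^{2\sigma}$.

In either complex, a cell $e'$ can occur in the boundary of $e$ only if $w'<w$ in the Bruhat order. The subword property then gives $\lambda'\le\lambda$ and $\sigma'\le\sigma$. So, in either complex, the dimensions differ by one exactly when $\sigma'=\sigma$ and $\lambda'=\lambda-1$.

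For such a pair, consider the connecting map of the locally closed set $e\cup e'$ in $C$-equivariant cohomology with compact supports. It sends the Thom class of $e'$ to $n$ times the Thom class of $e$, where $n$ is the incidence number. On the fixed sets, both Thom classes restrict to $\omega^{2\sigma}$ times the orientation classes, where $H^*(BC)=\mathbb Z[\omega]$. Cancelling $\omega^{2\sigma}$ shows that the fixed cells also have incidence number $n$.

This proves the claim, so $R$ is good.

**Step 5. All orbits of these two forms.**

Let $\mathfrak t\oplus\mathfrak a$ be the Cartan subalgebra attached to $M$, and put $K_{\mathfrak a}=Z_K(\mathfrak a)^0$. The space $K/K_{\mathfrak a}$ is good, by Step 4 applied to a generic element of $\mathfrak a$.

Here $\mathfrak g$ is simply laced and $\operatorname{rank}K=\operatorname{rank}G$. So the roots of $K_{\mathfrak a}$ are the roots of $K$ orthogonal to all $\beta_i$. Hence $K_*=K_{\mathfrak a}T_K$ is the centralizer of a torus in $K$.

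For $\eta'\in\mathfrak t$, the bundle $K/Z_{K_{\mathfrak a}}(\eta')\to K/K_{\mathfrak a}$ is a pullback of $K/Z_{K_*}(\eta')\to K/K_*$. The base and fibre of the latter are complex flag manifolds, so it satisfies Leray–Hirsch over $\mathbb Z$. Therefore
$$K/Z_{K_{\mathfrak a}}(\eta')\ \text{ is good for all }\eta'\in\mathfrak t.\tag{8}$$
Taking $\eta'$ generic shows that $K/T$ is good.

By Step 1, we may now assume that $H^0$, and hence $K_\xi$, has a factor of type $F_4$ or $E_n$. By the Satake diagrams, the semisimple part of $Z_{\mathfrak g_0}(\xi)$ is one of
$$\mathfrak e_{8(-24)},\qquad\mathfrak e_{7(-25)},\qquad\mathfrak e_{6(-26)},\qquad\mathfrak e_{6(-26)}\oplus\mathfrak{sl}_2(\mathbb R).$$

The first two have compact Cartan subalgebras. Since $T$ is a maximal torus of $K_\xi$, the space $\mathfrak a$ is then central in $Z_{\mathfrak g_0}(\xi)$. So $K_\xi=K_{\mathfrak a}$, and (8) applies with $\eta'=\eta$.

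In the last two cases, the derived group of $K_\xi$ is $F_4$, whose proper Levi subgroups are classical. So $H^0=K_\xi$, and Step 4 applies. ∎

## 6. Examples

Consider the $57$-dimensional real flag manifold of $E_{8(8)}$ with Levi type $E_7$. It belongs to row 6, with $W=S_8\times\{\pm1\}$. Formulas (2) and (7) give the Poincaré polynomial
$$1+t^{12}+t^{20}+t^{24}+t^{39}+t^{43}+t^{47}+t^{51}.$$

For the real flag manifolds of $E_{7(7)}$ with Levi types $D_6$ and $D_5A_1$, rows 4 and 5 give
$$1+t^8+t^{12}+t^{16}+t^{21}+t^{25}+t^{27}+t^{29},$$
$$(1+t^{13})(1+t^4+2t^8+t^{12}+t^{16}+t^{17}+t^{19}+t^{21}+t^{23}+t^{25}+t^{27}).$$
These two polynomials agree with the machine computations in [LR].

## References

- [AMN] A. Altomani, C. Medori, M. Nacinovich, *Orbits of real forms in complex flag manifolds*, arXiv:0711.4484.
- [Am] M. Amann, *Non-formal homogeneous spaces*, Math. Z. 274 (2013).
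- [Bo] A. Borel, *Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes*, Tôhoku Math. J. 13 (1961).
- [BT] A. Borel, J. Tits, *Groupes réductifs*, Publ. Math. IHÉS 27 (1965).
- [BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.
- [CS] L. Casian, R. Stanton, *Schubert cells and representation theory*, Invent. Math. 137 (1999).
- [DKV] J. Duistermaat, J. Kolk, V. Varadarajan, *Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups*, Compositio Math. 49 (1983).
- [GHV] W. Greub, S. Halperin, R. Vanstone, *Connections, Curvature, and Cohomology III*, Academic Press, 1976.
- [He] C. He, *Equivariant cohomology rings of the real flag manifolds*, arXiv:1610.07968.
- [HMW] T. Hudson, Á. Matszangosz, M. Wendt, *Chow–Witt rings and topology of flag varieties*, arXiv:2302.11003.
- [Kn] A. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
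- [Ko] R. Kocherlakota, *Integral homology of real flag manifolds and loop spaces of symmetric spaces*, Adv. Math. 110 (1995).
- [LR] J. Lambert, L. Rabelo, *Integral homology and Poincaré polynomials of classical and exceptional real flag manifolds*, arXiv:2605.04944.
- [Me] M. L. Mehta, *Basic sets of invariant polynomials for finite reflection groups*, Comm. Algebra 16 (1988).
- [On] A. Onishchik, *Topology of Transitive Transformation Groups*, Barth, 1994.
- [Su] M. Sugiura, *Conjugate classes of Cartan subalgebras in real semisimple Lie algebras*, J. Math. Soc. Japan 11 (1959).
- [Wo] J. A. Wolf, *The action of a real semisimple group on a complex flag manifold I*, Bull. Amer. Math. Soc. 75 (1969).
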